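\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}

\title{Sections of $1$-symmetric bodies\\ without Busemann or Brunn--Minkowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalarickal, Rotunno, Singh and Tkocz deduced from Busemann's theorem that the normalised volume of central sections of a $1$-symmetric convex body is Schur concave. We give a short proof in which the only fact needed about volume is Fubini's theorem. We also shorten the proof of their companion result for Rademacher sums.
\end{abstract}

\section{Introduction and results}

How many cells of a fine grid can one hyperplane meet? On the $N\times N$ chessboard the answer is $2N-1$. For the cells of $\frac1N\Z^n$ lying in a convex body $K\subset\R^n$, B\'ar\'any and Frankl showed in \cite{FB} that the answer is asymptotic to $\beta_KN^{n-1}$ as $N\to\infty$, where
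\begin{equation}\label{eq:beta}
\beta_K=\max_{a\neq0}\ \max_{t\in\R}\ \frac{\|a\|_1}{|a|}\vol_{n-1}\big(K\cap(ta+a^\perp)\big).
\end{equation}
We write $|a|$ for the Euclidean norm and $\|a\|_1=\sum_j|a_j|$. The central sections contribute the values
\[
V_K(a)=\frac{\|a\|_1}{|a|}\vol_{n-1}(K\cap a^\perp),\qquad a\neq0.
\]
Aliev proved in \cite{A} that for the centred cube, $V_K$ is largest on the main diagonal. Kalarickal, Rotunno, Singh and Tkocz strengthened this in \cite{KRST} to monotonicity under majorization, for a whole class of bodies.

To state their result, let $\R_+=[0,\infty)$. For $a,b\in\R_+^n$, write $a\prec b$ if for each $k$ the sum of the $k$ largest coordinates of $a$ is at most that of $b$, with equality for $k=n$. A function $\varphi$ is \emph{Schur concave} if $\varphi(a)\geq\varphi(b)$ whenever $a\prec b$. We use the textbook description of this order due to Hardy, Littlewood and P\'olya (Theorem II.1.10 in \cite{Bh}): if $a\prec b$, then $a$ is obtained from $b$ by finitely many steps of the form
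\begin{equation}\label{eq:step}
c\mapsto\lambda c+(1-\lambda)\tau c,
\end{equation}
where $\lambda\in[0,1]$ and $\tau$ swaps two coordinates. Finally, a convex body is \emph{$1$-symmetric} if all permutations and sign changes of the coordinates preserve it.

\begin{theorem}[\cite{KRST}, Theorem 1]\label{thm:Schur}
For every $1$-symmetric convex body $K$ in $\R^n$, the function $V_K$ is Schur concave on $\R_+^n\setminus\{0\}$, and
$\beta_K=\sqrt n\,\vol_{n-1}\big(K\cap(1,\dots,1)^\perp\big)$.
\end{theorem}

The proof in \cite{KRST} is a quick deduction from Busemann's theorem \cite{Bus}, which says that $|a|/\vol_{n-1}(K\cap a^\perp)$ is a norm when $K=-K$. That theorem carries the difficulty. Its classical proof combines the Brunn--Minkowski inequality with a transport argument (see Section 4 of \cite{CK}). The shortest proof we know, in Section 3.1 of \cite{CFPP}, applies the dimensional form of Pr\'ekopa's theorem twice. The Brunn--Minkowski inequality is used once more in \cite{KRST}, to take $t=0$ in \eqref{eq:beta}.

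Our proof needs none of these results. The slices of $K$ on which $x_i-x_j$ is constant are centrally symmetric, and a step \eqref{eq:step} in the coordinates $i,j$ moves the cutting hyperplane towards the centre of every such slice at once. So we only have to compare \emph{parallel} sections of a symmetric convex set. Moreover, we need only monotonicity of their volume, and this follows from a few lines of induction on the dimension.

The ingredients have precedents. Balancing two weights at a time is the scheme of Proschan's peakedness theorem \cite{P} for sums of i.i.d.\ symmetric log-concave random variables, which already yields Schur concavity for the cube. Olkin and Tong \cite{OT} extended that theorem to random vectors. To our recollection, fixing the difference of two variables and then applying Anderson's inequality \cite{And} (itself derived from Brunn--Minkowski) is a device from that literature. The monotonicity of parallel sections is a classical corollary of Brunn's theorem. For a cube intersected with a slab, Tang and Tkocz give an elementary inductive proof of it which uses the product structure (Claim 1 in \cite{TT}). Our induction for general sets rests on the standard layer-cake formula for chord lengths. We have not found it in print, though it may well be folklore.

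The second result of \cite{KRST} is a counterpart for random signs, motivated by the logarithmic Brunn--Minkowski problem.

\begin{theorem}[\cite{KRST}, Theorem 3]\label{thm:Rad}
If $\e_1,\dots,\e_n$ are independent uniform random signs and $p\geq1$, then
$t\mapsto\log\E\big|\sum_je^{t_j}\e_j\big|^p$ is a convex function on $\R^n$.
\end{theorem}

The original argument uses $L_p$ duality and an analysis of the norming functional. We point out that the statement is an instance of H\"older's inequality for lattice norms (Proposition 1.d.2 in \cite{LT}), whose well-known short proof we include.

Section 2 contains both proofs. Section 3 recovers two further results of \cite{KRST} and examines the role of convexity.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:Schur}}

As usual, $\vol_0$ is the counting measure. The case $n=1$ is trivial, so let $n\geq2$. We use the following fact, proved at the end of this subsection.

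\medskip
\noindent\textbf{Claim.} \emph{Let $C=-C$ be a compact convex subset of $\R^m$, $m\geq1$, possibly empty or of lower dimension. Then $\vol_{m-1}(C\cap\{x_1=h\})$ is a nonincreasing function of $|h|$.}
\medskip

Put $F(a)=\vol_{n-1}(K\cap a^\perp)/|a|$. A step \eqref{eq:step} preserves the $\ell_1$ norm of a nonzero $c\in\R_+^n$, so we have to show that it does not decrease $F$. Say $\tau$ swaps the coordinates $i$ and $j$, and consider the nonzero orthogonal vectors
\[
u=\frac{c+\tau c}{2},\qquad v=\frac{e_i-e_j}{\sqrt2}.
\]
Then $c=u+sv$ for some $s\in\R$, and the step multiplies $s$ by $2\lambda-1\in[-1,1]$. It thus suffices to prove that $F(u+sv)$ is a nonincreasing function of $|s|$. By homogeneity, we may assume that $|u|=1$.

Write the points of $\R^n$ as $rv+hu+y$ with $r,h\in\R$ and $y\in\{u,v\}^\perp$. The map $-\tau$ preserves $K$ and sends $rv+hu+y$ to $rv-hu-y$. Hence for each $r$, the compact convex set $\{(h,y):rv+hu+y\in K\}$ is origin-symmetric, and by the claim
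\[
g(r,h)=\vol_{n-2}\{y:rv+hu+y\in K\}
\]
is a nonincreasing function of $|h|$. The hyperplane $(u+sv)^\perp$ is the graph $h=-sr$, with volume element $\sqrt{1+s^2}\,\dd r\,\dd y$. Since also $|u+sv|=\sqrt{1+s^2}$, we get
\[
F(u+sv)=\int_\R g(r,-sr)\,\dd r.
\]
For each $r$ the integrand is a nonincreasing function of $|s|$. This proves Schur concavity.

The claim applied to $K$ itself, with the first axis along $a$, shows that $t=0$ is optimal in \eqref{eq:beta}, so $\beta_K=\max V_K$. As $V_K$ is unchanged by scaling and sign changes, we may maximise over $a\in\R_+^n$ with $\sum_ja_j=1$. Every such $a$ satisfies $(\frac1n,\dots,\frac1n)\prec a$. Therefore $\beta_K=V_K(1,\dots,1)$, which is the stated formula.\hfill$\square$

\begin{proof}[Proof of the claim]
We induct on $m$. For $m=1$, the function is the indicator of $C$, which is a centred interval or empty. For $m\geq2$ and $z\in\R^{m-1}$, let $\ell(z)$ be the length of the chord $\{w\in\R:(z,w)\in C\}$. For $t>0$, the set $C_t=\{z:\ell(z)\geq t\}$ is the projection of $C\cap(C+te_m)$ onto $\R^{m-1}$, so it is compact and convex. It is origin-symmetric because $\ell$ is even. By Fubini's theorem,
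\[
\vol_{m-1}(C\cap\{x_1=h\})=\int_{\{z_1=h\}}\ell\ \dd\!\vol_{m-2}
=\int_0^\infty\vol_{m-2}(C_t\cap\{z_1=h\})\,\dd t.
\]
By the inductive hypothesis, the last integrand is a nonincreasing function of $|h|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Rad}}

The norm $M(x)=(\E|\sum_jx_j\e_j|^p)^{1/p}$ is even and convex in each coordinate, hence nondecreasing in each coordinate on $\R_+^n$. Below, exponentials, powers and products of vectors are taken coordinatewise. Given $s,t\in\R^n$ and $\lambda\in[0,1]$, put $x=e^s/M(e^s)$ and $y=e^t/M(e^t)$. By the AM--GM inequality and the triangle inequality,
\[
\frac{M(e^{\lambda s+(1-\lambda)t})}{M(e^s)^\lambda M(e^t)^{1-\lambda}}
=M(x^\lambda y^{1-\lambda})\leq M\big(\lambda x+(1-\lambda)y\big)\leq1.
\]
Thus $t\mapsto p\log M(e^t)$ is convex.\hfill$\square$

\section{Concluding remarks}

\subsection{Monotonicity in each coordinate}

To show that $F(u+sv)$ is nonincreasing in $|s|$ for nonzero $u\perp v$, we used just one symmetry of $K$: the linear map which fixes $v$ and equals minus the identity on $v^\perp$. A convex body invariant under sign changes has this symmetry for each $v=e_j$. For such a body, $1/F$ is therefore nondecreasing in each coordinate on $\R_+^n\setminus\{0\}$ (along a coordinate axis this is homogeneity). This gives Theorem 6 of \cite{KRST}, again without Busemann's theorem.

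\subsection{Coefficients in a normed space}

Let $v_1,\dots,v_n$ be vectors in any normed space, not all zero. The proof of Theorem \ref{thm:Rad} applies unchanged to the seminorm $M(x)=(\E\|\sum_jx_j\e_jv_j\|^p)^{1/p}$, which is positive on $(0,\infty)^n$. Hence $t\mapsto\log\E\|\sum_je^{t_j}\e_jv_j\|^p$ is convex for $p\geq1$. Corollary 7 of \cite{KRST} is the Hilbert space case.

\subsection{The role of convexity}

Chan, Park and Proschan studied in \cite{CPP} an extension of Proschan's theorem to Schur concave joint densities. One might therefore hope to derive Theorem \ref{thm:Schur} from the sole fact that the indicator of $K$ is Schur concave and invariant under sign changes. This is not possible. The indicator of
\[
S=[-1,1]^3\cup\{x\in\R^3:\|x\|_1\leq2\}
\]
has both properties, because $S$ is a union of two $1$-symmetric convex bodies. On the plane $x_1+x_2+x_3=0$ we have $\|x\|_1=2\max_j|x_j|$, so the two bodies meet it in the same regular hexagon, of area $3\sqrt3$. On the plane $x_1+x_2=0$, the point $(t,-t,z)$ lies in $S$ exactly when $(t,z)$ lies in $[-1,1]^2\cup\{2|t|+|z|\leq2\}$. This set has area $5$, so the section has area $5\sqrt2$. Consequently,
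\[
V_S\big(\tfrac13,\tfrac13,\tfrac13\big)=9<10=V_S\big(\tfrac12,\tfrac12,0\big),
\]
and $V_S$ is not Schur concave.

\begin{thebibliography}{99}

\bibitem{A}
Aliev, I., On the volume of hyperplane sections of a $d$-cube. Acta Math. Hungar. 163 (2021), no. 2, 547--551.

\bibitem{And}
Anderson, T. W., The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. Proc. Amer. Math. Soc. 6 (1955), 170--176.

\bibitem{FB}
B\'ar\'any, I., Frankl, P., Cells in the box and a hyperplane. J. Eur. Math. Soc. 25 (2023), no. 7, 2863--2877.

\bibitem{Bh}
Bhatia, R., Matrix analysis. Graduate Texts in Mathematics, 169. Springer, New York, 1997.

\bibitem{Bus}
Busemann, H., A theorem on convex bodies of the Brunn--Minkowski type. Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 27--31.

\bibitem{CPP}
Chan, W., Park, D. H., Proschan, F., Peakedness of weighted averages of jointly distributed random variables. Contributions to probability and statistics, Springer, New York, 1989.

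\bibitem{CFPP}
Cordero-Erausquin, D., Fradelizi, M., Paouris, G., Pivovarov, P., Volume of the polar of random sets and shadow systems. arXiv:1311.3690, 2013.

\bibitem{CK}
Cordero-Erausquin, D., Klartag, B., Interpolations, convexity and geometric inequalities. arXiv:1109.3652, 2011.

\bibitem{KRST}
Kalarickal, J., Rotunno, D., Singh, S., Tkocz, T., Convexity properties of sections of $1$-symmetric bodies and Rademacher sums. arXiv:2312.13922, 2023.

\bibitem{LT}
Lindenstrauss, J., Tzafriri, L., Classical Banach spaces II. Function spaces. Springer, Berlin, 1979.

\bibitem{OT}
Olkin, I., Tong, Y. L., Peakedness in multivariate distributions. Statistical decision theory and related topics IV, Vol. 2, Springer, New York, 1988.

\bibitem{P}
Proschan, F., Peakedness of distributions of convex combinations. Ann. Math. Statist. 36 (1965), 1703--1706.

\bibitem{TT}
Tang, C., Tkocz, T., Cube slicing from within. arXiv:2612.16009, 2026.

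\end{thebibliography}
\end{document}
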